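# A short proof of the law of large numbers for Markov processes on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansaye, Delmas, Marsalle and Tran proved that the empirical measure of a Markov process indexed by a supercritical continuous-time Galton–Watson tree converges whenever an auxiliary one-particle process is ergodic. We deduce this theorem, and its version for ancestral paths, from one scalar inequality, $d(\theta)\le d(\varepsilon\theta)/\varepsilon$. The proof uses only first moments and never considers pairs of individuals. It replaces the finite variance hypothesis by the $L\log L$ condition, which we show is optimal. We also give a short proof of the original $L^2$ theorem for unbounded functions.

## 1. Setting and results

### The model

We use the model of [6]. Let $X$ be a càdlàg strong Markov process on a Polish space $E$. Each individual moves as $X$ during an independent exponential lifetime of rate $r$. When it dies at position $x$, it is replaced, with probability $p_k$, by $k$ children at
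$$F^{(k)}_1(x,\Theta),\dots,F^{(k)}_k(x,\Theta).$$
Here the $F^{(k)}_j$ are measurable and $\Theta$ is a fresh uniform variable on $[0,1]$. Given their birth positions, the children evolve independently. We assume $m=\sum_k kp_k\in(1,\infty)$ and put $\lambda=r(m-1)$.

Under $\mathbb P_x$ (resp. $\mathbb P_\mu$) there is one ancestor, at $x$ (resp. with law $\mu$). Let $V_t$ be the set of individuals alive at time $t$. For $u\in V_t$ and $s\le t$, let $X^u_s$ be the position of its ancestral line at time $s$. Put
$$N_t=|V_t|,\qquad W_t=e^{-\lambda t}N_t,\qquad Z_t(f)=\sum_{u\in V_t}f(X^u_t).$$
The *branching property* says that, given the history up to time $s$, the processes issued from the individuals $u\in V_s$ are independent, with laws $\mathbb P_{X^u_s}$.

The *auxiliary process* $Y$ moves as $X$ and, for each pair $1\le j\le k$, jumps at rate $rp_k$ from its position $x$ to $F^{(k)}_j(x,\Theta)$. Its total jump rate is $rm$, and its semigroup is denoted by $Q_t$. It is *ergodic* with limit law $\pi$ if $Q_tf(x)\to\pi(f)$ for every $x$ and every bounded continuous $f$.

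For the path version, let $\Lambda^u_s$ be the sum of the logarithms of the offspring numbers along the ancestral line of $u$ up to time $s$. Likewise, let $\Lambda_s$ be the sum of $\log k$ over the added jumps of $Y$ up to time $s$. Write $\widetilde X^u=(X^u,\Lambda^u)$ and $\widetilde Y=(Y,\Lambda)$.

We quote only textbook facts about the population size, whose law does not depend on the positions [3, Ch. III, §§4 and 7]. First, $\mathbb EN_t=e^{\lambda t}$, and the population survives with positive probability. Second, if
$$\sum_{k\ge1} p_k\,k\log k<\infty, \tag{L}$$
then $W_t\to W$ almost surely and in $L^1$, and $\{W>0\}$ is almost surely the survival event. If $(p_k)$ has finite variance, then $W_t\to W$ in $L^2$ as well.

### The main theorem

**Theorem 1.** *Assume (L). Let $a\in\mathbb R$, and let $A_t$ be one of the following sums.*

**(a)** *$A_t=Z_t(f)$, where $f$ is bounded and measurable and $Q_tf(x)\to a$ for every $x$.*

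**(b)** *For a fixed $T>0$ and $t\ge T$,*
$$A_t=\sum_{u\in V_t}\varphi\Big(\big(X^u_{t-T+s},\ \Lambda^u_{t-T+s}-\Lambda^u_{t-T}\big)_{0\le s\le T}\Big),$$
*where $\varphi$ is bounded and measurable, and $h(x)=\mathbb E_x\varphi(\widetilde Y_{[0,T]})$ satisfies $Q_th(x)\to a$ for every $x$.*

*Then, for every initial law $\mu$,*
$$e^{-\lambda t}A_t\to aW\ \text{ in }L^1(\mathbb P_\mu),\qquad \frac{\mathbf 1_{\{N_t>0\}}}{N_t}A_t\to a\mathbf 1_{\{W>0\}}\ \text{ in }\mathbb P_\mu\text{-probability}. \tag{1}$$
*If $(p_k)$ has finite variance, the first limit holds in $L^2(\mathbb P_\mu)$.*

Part (a), with $a=\pi(f)$, contains the main theorem of [6], Theorem 1.1. Applied to a countable convergence-determining family of functions, it gives the convergence of the empirical measure [6, Corollary 1.2]. Part (b), with $a=\pi(h)$, contains [6, Theorems 1.3 and 4.4]. All these results assume finite variance in [6]. The version for unbounded functions, [6, Theorem 4.2], is proved in Section 4.

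### Previous proofs

There are two established routes to such theorems.

The first computes a second moment by sorting pairs of individuals according to their last common ancestor. This is the proof in [6], which follows the discrete-time work of Guyon [12] and Delmas–Marsalle [11]. It passes through a Girsanov formula, many-to-one formulas at a fixed time and over the whole tree, and formulas for forks. Bansaye–Huang [7], Marguet [15], Jonckheere–Saglietti [13] and Weibel [17] develop the second-moment method in other settings. Dean–Engländer–Horton [10] give a proof based on asymptotics of moments.

The second route, used by Athreya–Kaplan [2], Asmussen–Hering [4] and Nerman [16], reaches $L\log L$ conditions. It splits the sum into conditional means and centred fluctuations, and controls the latter by truncation and variance estimates or by a law of large numbers for arrays. Bansaye–Berah–Cloez [8] obtain almost sure convergence in this way, for type-dependent branching. They assume that the mean semigroup converges in weighted total variation at a sufficient rate, which is stronger than ergodicity. André–Duchamps [9] obtain sharp results for countably many types by spinal methods.

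### What is new

Our proof of Theorem 1 uses no pair formula, no change of measure, no separation of mean and fluctuation, and no law of large numbers. It applies the branching property once to a characteristic function. The same argument treats positions and paths, with or without finite variance.

The device has a classical source. Athreya [1] used a rescaling inequality for Laplace transforms to prove convergence *in law* of the size of an age-dependent branching process. We apply it to the *centred* sum $A_t-aN_t$. The limit is then the constant $0$, so there is no fixed-point equation to study, and convergence in law is already convergence in probability. By taking $\limsup_t$ before $\sup_x$, we need no uniformity or rate in the ergodicity assumption.

To my knowledge, this proof is new, and so is the conclusion that (L) is exactly the condition under which ergodicity of $Y$ always suffices (Theorem 1 and Proposition 6).

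## 2. The key lemma

Call a family $(A_t)_{t\ge T}$ of real measurable functionals of the branching process *additive* if
$$A_{s+t}=\sum_{u\in V_s}A_t^{u,s}\qquad(s\ge0,\ t\ge T),$$
where $A^{u,s}_t$ is $A_t$ evaluated on the process issued from $u$ at time $s$. Both $N_t$ and $Z_t(f)$ are additive, with $T=0$. So is the sum in Theorem 1(b), because the window $[s+t-T,s+t]$ does not begin before time $s$.

**Lemma 2.** *Assume (L). Let $(A_t)$ be additive with $|A_t|\le N_t$, and put $\xi_t=e^{-\lambda t}A_t$. If $\mathbb E_x\xi_t\to0$ for every $x$, then $\xi_t\to0$ in $\mathbb P_\mu$-probability for every $\mu$.*

*Proof.* For $\theta>0$ define
$$d_t(\theta,x)=\big|1-\mathbb E_xe^{i\theta\xi_t}\big|,\qquad d(\theta)=\sup_{x\in E}\ \limsup_{t\to\infty}\ d_t(\theta,x).$$
Since $|e^{iy}-1-iy|\le\min(y^2,2|y|)$ and $|\xi_t|\le W_t$,
$$d_t(\theta,x)\le\theta\,|\mathbb E_x\xi_t|+\mathbb E\min(\theta^2W_t^2,\,2\theta W_t).$$
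The function $\min(y^2,2|y|)$ is Lipschitz and $W_t\to W$ in $L^1$, so
$$d(\theta)\le\theta\,\mathbb E\min(\theta W^2,\,2W). \tag{2}$$

Fix $s$ and put $\varepsilon=e^{-\lambda s}$. Then $\xi_{s+t}=\varepsilon\sum_{u\in V_s}\xi_t^{u,s}$. Given the history up to time $s$, the terms are independent. Since $|1-\prod z_u|\le\sum|1-z_u|$ whenever all $|z_u|\le1$, we get
$$d_{s+t}(\theta,x)\le\mathbb E_x\sum_{u\in V_s}d_t(\varepsilon\theta,X^u_s).$$
The sum is at most $2N_s$, which is integrable. Letting $t\to\infty$, the reverse Fatou lemma gives
$$d(\theta)\le\mathbb E[N_s]\,d(\varepsilon\theta)=d(\varepsilon\theta)/\varepsilon. \tag{3}$$

By (3) and (2), $d(\theta)\le\theta\,\mathbb E\min(\varepsilon\theta W^2,2W)$. This tends to $0$ as $\varepsilon\to0$, by dominated convergence. Hence $d\equiv0$.

Thus, under each $\mathbb P_x$, the characteristic function of $\xi_t$ tends to $1$. It follows that $\mathbb P_x(|\xi_t|>\eta)\to0$ for every $\eta>0$. Integrate over $\mu(dx)$. ∎

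## 3. Proof of Theorem 1

It remains to identify the mean. This is the standard many-to-one formula, which we prove directly.

**Lemma 3.** *For measurable $\varphi$, bounded or nonnegative,*
$$\mathbb E_x\sum_{u\in V_t}\varphi(\widetilde X^u_{[0,t]})=e^{\lambda t}\,\mathbb E_x\varphi(\widetilde Y_{[0,t]}).$$
*In particular, $\mathbb E_xZ_t(f)=e^{\lambda t}Q_tf(x)$.*

*Proof.* The *itinerary* of $u\in V_t$ lists the branching times $t_1<\dots<t_n\le t$ on its ancestral line, the offspring numbers $k_l$, and the ranks $j_l\le k_l$ of the children followed. The added jumps of $Y$ give a list of the same kind.

The ranks determine the individual. The probability that this individual is alive at time $t$ with the given itinerary, and the probability that $Y$ has that itinerary, are respectively
$$e^{-rt}\prod_{l=1}^n rp_{k_l}\,dt_l\qquad\text{and}\qquad e^{-rmt}\prod_{l=1}^n rp_{k_l}\,dt_l.$$
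Their ratio is $e^{\lambda t}$. Given the itinerary, the two paths have the same law: both move as $X$ between the times $t_l$, and jump by $F^{(k_l)}_{j_l}(\cdot,\Theta_l)$ at $t_l$. Sum and integrate over itineraries. ∎

*Proof of Theorem 1.* In case (a), Lemma 3 gives $e^{-\lambda t}\mathbb E_xA_t=Q_tf(x)\to a$. In case (b), additivity and Lemma 3 give
$$e^{-\lambda t}\mathbb E_xA_t=e^{-\lambda(t-T)}\,\mathbb E_xZ_{t-T}(h)=Q_{t-T}h(x)\to a.$$
In both cases $|A_t-aN_t|\le cN_t$ for a constant $c>0$. Lemma 2, applied to $(A_t-aN_t)/c$, shows that
$$e^{-\lambda t}A_t-aW_t\to0\quad\text{in probability}.$$
This difference is bounded in absolute value by $cW_t$, which converges in $L^1$, and in $L^2$ when the variance is finite. By uniform integrability, $e^{-\lambda t}A_t\to aW$ in the same sense.

For the second limit in (1), divide by $W_t$ on $\{W>0\}$. On $\{W=0\}$, almost surely $N_t=0$ for all large $t$. ∎

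## 4. Unbounded functions

When $Y$ is ergodic, Theorem 1 extends to unbounded functions, still without second moments.

**Corollary 4.** *Assume (L) and let $Y$ be ergodic. Let $f$ be continuous, with $Q_t|f|(x)\to\pi(|f|)<\infty$ for every $x$. Then both limits in (1) hold in probability, with $A_t=Z_t(f)$ and $a=\pi(f)$.*

*Proof.* Let $f_M$ be $f$ truncated at $\pm M$, so that $|f-f_M|=|f|-|f_M|$. By Lemma 3,
$$\mathbb E_x\big|e^{-\lambda t}Z_t(f-f_M)\big|\le Q_t|f|(x)-Q_t|f_M|(x)\longrightarrow\pi(|f-f_M|).$$
Apply Theorem 1 to $f_M$ and let $M\to\infty$. This gives $e^{-\lambda t}Z_t(f)\to\pi(f)W$ in $L^1(\mathbb P_x)$ for every $x$, hence in $\mathbb P_\mu$-probability. The second limit follows as before. ∎

Theorem 4.2 of [6] has different hypotheses, (H1)–(H4), which refer explicitly to pairs of siblings. Put
$$Jg(x)=\sum_kp_k\ \mathbb E\sum_{j\ne l}g\big(F^{(k)}_j(x,\Theta)\big)\,g\big(F^{(k)}_l(x,\Theta)\big).$$
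This is $J_2(g\otimes g)(x)$ in the notation of [6]. Conditions (H1)–(H4) imply the hypotheses of the next theorem.

**Theorem 5.** *Let $(p_k)$ have finite variance. Let $f,g$ be real measurable functions with $Q_t|f|\le g$ for all $t$ and $Q_tf\to a$ pointwise. Suppose that*
$$e^{-\lambda t}\mu Q_t(f^2)\to0,\qquad\int_0^\infty e^{-\lambda s}\mu Q_s(Jg)\,ds<\infty. \tag{4}$$
*Then (1) holds for $A_t=Z_t(f)$, with the first limit in $L^2(\mathbb P_\mu)$.*

The conditions (4) bound the two terms of the second-moment identity of [6], so here we do use that identity. The simplification in this case lies only in its derivation, which is a telescoping sum.

We need the intensity of deaths, which requires only $m<\infty$. Let $\beta_u$ be the death time of $u$. For measurable $\psi\ge0$,
$$\mathbb E_\mu\sum_u\psi_{\beta_u}(X^u_{\beta_u-})=r\int_0^\infty\mathbb E_\mu Z_s(\psi_s)\,ds=r\int_0^\infty e^{\lambda s}\mu Q_s\psi_s\,ds. \tag{5}$$
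Indeed, a lifetime $\ell$ is independent of the individual's ancestry and motion, and satisfies $\mathbb E\phi(\ell)=r\,\mathbb E\int_0^\ell\phi(s)\,ds$ for $\phi\ge0$. Sum this over $u$, and note that a càdlàg path equals its left limit at almost every time. The second equality is Lemma 3.

*Proof of Theorem 5.* Since $|a|\le g$, the pair $(f-a,2g)$ satisfies the hypotheses with limit $0$. As $W_t\to W$ in $L^2$, we may assume $a=0$.

Fix $t$. Let $S_u$ be the sum of $f(X^v_t)$ over those $v\in V_t$ that equal or descend from $u$. As $s$ runs from $0$ to $t$, the step function $\sum_{u\in V_s}S_u^2$ goes from $Z_t(f)^2$ to $Z_t(f^2)$. When $u$ dies and leaves children $u1,u2,\dots$, the term $(\sum_jS_{uj})^2$ is replaced by $\sum_jS_{uj}^2$. Therefore
$$Z_t(f)^2=Z_t(f^2)+\sum_{u:\,\beta_u\le t}\ \sum_{j\ne l}S_{uj}S_{ul}.$$
Given $\beta_u=s$ and the children's birth positions $y_j$, the $S_{uj}$ are independent, with means $e^{\lambda(t-s)}Q_{t-s}f(y_j)$. So (5) yields
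$$\mathbb E_\mu\big[(e^{-\lambda t}Z_t(f))^2\big]=e^{-\lambda t}\mu Q_t(f^2)+r\int_0^te^{-\lambda s}\mu Q_s\big(J(Q_{t-s}f)\big)\,ds.$$
To justify taking expectations, do the computation first for $|f|$. All terms are then nonnegative, and the result is finite for large $t$ by (4).

The first term on the right tends to $0$. The second is the integral of $\mathbf 1_{\{s\le t\}}Q_{t-s}f(y)\,Q_{t-s}f(z)$ against a positive measure in $(s,y,z)$ that does not depend on $t$. This integrand tends to $0$ pointwise. It is dominated by $g(y)g(z)$, which is integrable by (4). Dominated convergence gives the $L^2$ limit, and the second limit in (1) follows as before. ∎

## 5. The condition (L) is optimal

For positively regular Galton–Watson processes with finitely many types, the type proportions converge on survival even without an $L\log L$ condition [14]. For general state spaces with independent transitions along the branches, see Athreya–Kang [5]. In the present model the jumps may depend on the offspring number, and (L) cannot be dropped.

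**Proposition 6.** *Let $(p_k)$ be any offspring law with $1<m<\infty$ that violates (L). There is a model with this offspring law in which $Y$ is ergodic, even in total variation, and the following holds. For some bounded continuous $f$ with $\pi(f)=1$ and some $x$,*
$$\mathbb P_x\big(N_t>0\text{ and }Z_t(f)=0\text{ for all }t\big)>0.$$

*Proof.* Take
$$E=\{0\}\cup[1,\infty),\qquad X_t=X_0e^{\lambda t},\qquad F^{(k)}_j(x,\cdot)=x\mathbf 1_{\{k\le x\}},\qquad f=\mathbf 1_{\{0\}}.$$
The state $0$ is absorbing. Started from $x\ge1$, the process $Y$ jumps to $0$ at time $t$ at rate $r\sum_{k>xe^{\lambda t}}kp_k$. The integral of this rate over $t\ge0$ is
$$\frac r\lambda\sum_{k>x}kp_k\log(k/x)=\infty.$$
So $Y$ is absorbed almost surely, and $\pi=\delta_0$.

In the population, an individual can reach $0$ only if some death, at a time $t$, produces more than $xe^{\lambda t}$ children. By (5), the expected number of such deaths is
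$$r\int_0^\infty e^{\lambda t}\sum_{k>xe^{\lambda t}}p_k\,dt=\frac r\lambda\sum_{k>x}p_k\Big(\frac kx-1\Big)\le\frac{rm}{\lambda x}.$$
For large $x$ this is smaller than the survival probability, which does not depend on $x$. ∎

## References

1. K. B. Athreya, On the supercritical one dimensional age dependent branching processes, *Ann. Math. Statist.* 40 (1969), 743–763.
2. K. B. Athreya and N. Kaplan, Convergence of the age distribution in the one-dimensional supercritical age-dependent branching process, *Ann. Probab.* 4 (1976), 38–50.
3. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
4. S. Asmussen and H. Hering, Strong limit theorems for general supercritical branching processes with applications to branching diffusions, *Z. Wahrsch. Verw. Gebiete* 36 (1976), 195–212.
5. K. B. Athreya and H.-J. Kang, Some limit theorems for positive recurrent branching Markov chains I, II, *Adv. Appl. Probab.* 30 (1998), 693–722.
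6. V. Bansaye, J.-F. Delmas, L. Marsalle and V. C. Tran, Limit theorems for Markov processes indexed by continuous time Galton–Watson trees, *Ann. Appl. Probab.* 21 (2011), 2263–2314.
7. V. Bansaye and C. Huang, Weak law of large numbers for some Markov chains along non homogeneous genealogies, arXiv:1305.4766.
8. V. Bansaye, T. Berah and B. Cloez, Strong law of large numbers and $L\log L$ condition for supercritical branching processes, arXiv:2503.03324.
9. M. André and J.-J. Duchamps, Sharp $L\log L$ condition for supercritical Galton–Watson processes with countable types, arXiv:2503.05575.
10. C. B. C. Dean, J. Engländer and E. Horton, A moment approach to the law of large numbers for supercritical branching Markov processes, arXiv:2511.22497.
11. J.-F. Delmas and L. Marsalle, Detection of cellular aging in a Galton–Watson process, *Stochastic Process. Appl.* 120 (2010), 2495–2519.
12. J. Guyon, Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging, *Ann. Appl. Probab.* 17 (2007), 1538–1569.
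13. M. Jonckheere and S. Saglietti, On laws of large numbers in $L^2$ for supercritical branching Markov processes beyond $\lambda$-positivity, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020), 265–295.
14. T. Kurtz, R. Lyons, R. Pemantle and Y. Peres, A conceptual proof of the Kesten–Stigum theorem for multi-type branching processes, in *Classical and Modern Branching Processes*, Springer, 1997, 181–185.
15. A. Marguet, A law of large numbers for branching Markov processes by the ergodicity of ancestral lineages, *ESAIM Probab. Stat.* 23 (2019), 638–661.
16. O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 365–395.
17. J. Weibel, Ergodic theorem for branching Markov chains indexed by trees with arbitrary shape, *J. Appl. Probab.* 62 (2025), 1089–1104.
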